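\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\title{Two-loop logarithms and resummation of the dijet cross section with the Georgi jet algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cross section for two narrow jets defined by the Georgi algorithm, with a veto on the energy outside them. For any number of particles, the algorithm is shown to act on soft radiation as a rigid cone. This extends the factorization to all orders, including non-global logarithms. Every logarithm at order $\alpha_s^2$ is obtained analytically, for quark and for gluon jets. We complete the resummation at next-to-leading logarithmic accuracy, where the Georgi and cone cross sections coincide, and resum their ratio at next-to-next-to-leading logarithmic accuracy, where they do not.
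\end{abstract}

\maketitle

\section{Introduction}

Jet rates connect perturbative QCD with what is seen in a detector. When the jets are narrow and the radiation between them is vetoed, the rates contain large logarithms of the jet size and of the veto energy. Their coefficients depend on how a jet is defined.

Georgi proposed to define a jet as the set of particles which maximizes a function of its total momentum \cite{Georgi}. Extensions are given in Refs.~\cite{Ge,Bai}, and inclusive spectra are known at next-to-leading order (NLO) \cite{Kaufmann}. Chay and Kim \cite{ChayKim} analyzed the dijet rate in $e^+e^-$ annihilation in soft-collinear effective theory (SCET) \cite{SCET}. They computed the jet and soft functions at NLO, evolved them at next-to-leading logarithmic (NLL) accuracy, and concluded from the two-particle phase space that the algorithm is equivalent to a cone algorithm. The non-global logarithms \cite{DS,BMS} and the logarithms of the jet size in the soft function were not resummed.

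More is known for other jets. For cones around the thrust axis, Becher, Neubert, Rothen and Shao derived an all-order factorization and the two-loop logarithms for quark jets \cite{BNRS,BNRS2}; see also Ref.~\cite{CHL}. The anti-$k_T$ quark jet function has been computed numerically at two loops \cite{LLM}. Non-global evolution is known at subleading accuracy \cite{CH,BDM,BRX}, recently including clustering effects \cite{BHS}.

Here we extend the Georgi dijet rate to all orders in the framework of Ref.~\cite{BNRS}. Our main results are the complete set of two-loop logarithms, Eq.~(\ref{nnlo}), and the ratio to the cone rate at next-to-next-to-leading logarithmic (NNLL) accuracy, Eq.~(\ref{ratio}). We treat quark jets in $e^+e^-$ annihilation ($i=q$) together with gluon jets from the decay of a colorless scalar ($i=g$). To our knowledge, the two-loop single logarithm of the veto for gluon jets is new for cones as well.

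We work in $4-2\eps$ dimensions with the $\overline{\rm MS}$ coupling $a=\alpha_s/4\pi$. We write $C_q=C_F$, $C_g=C_A$, $T=T_Fn_f$, $\ell=\ln2$, and
\begin{equation}
\beta_0=\frac{11}{3}C_A-\frac43T,\qquad K=\Bigl(\frac{67}{9}-2\zeta_2\Bigr)C_A-\frac{20}{9}T .
\end{equation}
Logarithms are counted in $\ln\sigma$. At order $a^n$, the NLL terms have $n$ logarithms and the NNLL terms have $n-1$.

\section{Jet algorithm}

A set $\alpha$ of massless particles with total momentum $P$ is assigned the value
\begin{equation}
G(\alpha)=P^0-\beta\frac{P^2}{P^0},\qquad G(\emptyset)=0 .
\end{equation}
The set with the largest $G$ is a jet. It is removed, and the procedure is repeated. We accept an event of total energy $Q$ if the total energy outside the first two jets is less than $\delta Q$. At NLO this is the definition in Ref.~\cite{ChayKim}. With $b=1/(4\beta)$, we work at leading power for $b\ll1$ and $\delta\ll\sqrt b$, which includes $\delta\sim b$.

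Let $E_j$ and $\mathbf n_j$ be the energies and unit directions of the particles, and put $E_\alpha=P^0$, $\mathbf v_\alpha=\mathbf P/P^0$. Since $\sum_{j\in\alpha}E_j|\mathbf n_j-\mathbf v_\alpha|^2=P^2/P^0$, any vector $\mathbf c$ satisfies
\begin{equation}\label{meta}
\sum_{j\in\alpha}E_j\bigl(1-\beta|\mathbf n_j-\mathbf c|^2\bigr)=G(\alpha)-\beta E_\alpha|\mathbf c-\mathbf v_\alpha|^2\le G(\alpha).
\end{equation}
The left side is Thaler's meta function \cite{Thaler}, except that $\mathbf c$ need not be a unit vector. Two facts follow.

First, the members of a jet $J$ obey $\sqrt\beta\,|\mathbf n_j-\mathbf v_J|\le1$, and the other available particles obey the reverse inequality \cite{Georgi}. Otherwise, dropping or adding a particle would raise the left side of Eq.~(\ref{meta}) at $\mathbf c=\mathbf v_J$, and give a set with larger $G$. Second, for disjoint sets the choice $\mathbf c=\mathbf v_{\alpha\cup\alpha'}$ gives
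\begin{equation}\label{sub}
G(\alpha\cup\alpha')\le G(\alpha)+E_{\alpha'} .
\end{equation}

Now take two groups $A_1$, $A_2$ of particles, each particle with energy above $\delta Q$, such that $|\mathbf n_j-\mathbf n_k|>2/\sqrt\beta$ whenever $j\in A_1$ and $k\in A_2$. Let $\alpha_r$ maximize $G$ among the subsets of $A_r$, and let $g_r$ be its margin over the next best subset. Add any number of soft particles, in any directions, with total energy $\omega<\min(g_1,g_2)$.

By the first fact, no jet contains particles from both groups. As long as a group $A_r$ is untouched, the next jet cannot be purely soft, because $\omega<g_r\le G(\alpha_r)$. Let $J$ be the first jet to take particles from $A_r$. Then
\begin{equation}
G(\alpha_r)\le G(J)\le G(J\cap A_r)+\omega ,
\end{equation}
which forces $J\cap A_r=\alpha_r$. Hence the first two jets contain all the energetic particles if and only if $\alpha_1=A_1$ and $\alpha_2=A_2$. This condition does not involve the soft particles.

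When it holds, $E_{A_r}(\mathbf v_J-\mathbf v_{A_r})=\sum_kE_k(\mathbf n_k-\mathbf v_J)$, where $k$ runs over the soft members of $J$. Thus $\sqrt\beta\,|\mathbf v_J-\mathbf v_{A_r}|\le\omega/E_{A_r}$, and a soft particle $k$ is
\begin{align}\label{rigid}
\text{in one of the two jets if}\quad&\sqrt\beta\,|\mathbf n_k-\mathbf v_{A_r}|<1-\omega/E_{A_r}\quad\text{for some }r,\nonumber\\
\text{in neither jet if}\quad&\sqrt\beta\,|\mathbf n_k-\mathbf v_{A_r}|>1+\omega/E_{A_r}\quad\text{for both }r .
\end{align}
These statements are exact. Soft particles affect one another's assignment only within a band of relative width $\omega/E_{A_r}$, whether or not their energies are ordered.

For a narrow jet, choose the lightlike vector $n$ along the total momentum of its group. Give each particle the momentum fraction $z=\overline n\cdot p/Q$ and the position $y=p_\perp/(\sqrt b\,\overline n\cdot p)$. Since $G>0$ implies $1-\mathbf v^2<4b$, we have $\beta|\mathbf n_k-\mathbf v_{A_r}|^2=|y_k|^2+\mathcal O(b)$ near the jet. The cone in Eq.~(\ref{rigid}) is therefore the unit disk $|y|<1$, whatever the jet mass. In the same limit,
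\begin{equation}\label{narrow}
\frac{2}{Q}G(\alpha)=\sum_{j\in\alpha}z_j(1-|y_j|^2)+\frac{|\sum_{j\in\alpha}z_jy_j|^2}{\sum_{j\in\alpha}z_j}.
\end{equation}

For $m$ collinear particles, let $\Theta^G_m=1$ if the whole set maximizes Eq.~(\ref{narrow}), and $\Theta_m^G=0$ otherwise. The constraint for a thrust-axis cone is $\Theta^C_m=\prod_j\theta(1-|y_j|)$. For two particles, let $x<1/2$ be the smaller momentum fraction and $u=|y_1-y_2|^2$. The constraints become $u<u_G$ and $u<u_C$, with
\begin{equation}
u_G=\frac1{1-x},\qquad u_C=\frac1{(1-x)^2}.
\end{equation}

\section{Factorization of the dijet cross section}

We use the factorization of amplitudes derived in Refs.~\cite{BNRS,BNRS2}. There are hard, collinear, soft and collinear-soft (``coft'') modes, with scales
\begin{equation}
Q,\qquad \mu_J=\sqrt b\,Q,\qquad \mu_S=2\delta Q,\qquad \mu_t=2\delta\sqrt b\,Q .
\end{equation}
Soft gluons couple to one Wilson line per jet. Coft gluons have energy of order $\delta Q$ and $|y|\sim1$. They couple to a Wilson line for each collinear parton, and to one along $\overline n$, which sits at $y=\infty$. These statements depend only on the momentum scalings, so it remains to factorize the measurement.

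For generic collinear momenta the margins $g_r$ are of order $Q$, while the soft and coft particles have $\omega\sim\delta Q$. By the previous section, the measurement at leading power is
\begin{equation}\label{meas}
\Theta^G_m\,\Theta^G_{\overline m}\;\theta\bigl(\delta Q-E_{\rm soft}-E^{\rm out}_{n}-E^{\rm out}_{\overline n}\bigr),
\end{equation}
where $E^{\rm out}$ is the energy of the coft particles with $|y|>1$ in each sector. The same result shows that when some collinear partons become soft, $\Theta_m^G$ reduces to the constraint on the others times $\theta(1-|y|)$ for each soft one. The collinear and coft constraints thus agree where the regions overlap, and no clustering logarithms arise.

A Laplace transform separates the energies in Eq.~(\ref{meas}), and we obtain
\begin{align}\label{fac}
\tilde\sigma(\tau)&=\int_0^\infty d\delta\,e^{-2\delta/(\tau e^{\gamma_E})}\frac{d\sigma}{d\delta}
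=\sigma_0\,H(Q,\mu)\,\tilde S(Q\tau,\mu)\,F(\mu_J,\tau,\mu)^2,\nonumber\\
F&=\sum_{m\ge1}\bigl\langle\mathcal J_m\otimes\tilde{\mathcal U}_m\bigr\rangle .
\end{align}
Here $\sigma_0$ is the Born rate, and $\mathcal J_m$ is the squared $m$-parton splitting amplitude integrated over energies with the weight $\Theta_m^G$. The coft function $\tilde{\mathcal U}_m$ is the squared matrix element of $m+1$ Wilson lines with the weight $\exp[-2E^{\rm out}/(Q\tau e^{\gamma_E})]$. The symbol $\otimes$ integrates over directions, and the brackets average over color. The functions $H$, $\tilde S$ and all the $\tilde{\mathcal U}_m$ are identical to those for cones. Only the $\mathcal J_m$ depend on the algorithm.

The product $H\tilde S$ is the one found in threshold Drell-Yan or Higgs production \cite{BNRS,BNX}. Its evolution compensates that of two parton densities at their endpoint. Since $\tilde\sigma$ is independent of $\mu$,
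\begin{equation}\label{rge}
\frac{d\ln F}{d\ln\mu}=2\Gamma_{\rm cusp}\ln\tau+2\gamma,\qquad \Gamma_{\rm cusp}=4C_ia(1+Ka+\cdots),
\end{equation}
as for fragmentation to a jet near threshold \cite{DKL}. Here $\gamma=\gamma_0a+\gamma_1a^2+\cdots$ is the coefficient of $\delta(1-z)$ in the splitting function \cite{MVV}:
\begin{align}
\gamma_0^q&=3C_F,&\gamma_1^q&=C_F^2\Bigl(\frac32-12\zeta_2+24\zeta_3\Bigr)+C_FC_A\Bigl(\frac{17}6+\frac{44}3\zeta_2-12\zeta_3\Bigr)-C_FT\Bigl(\frac23+\frac{16}3\zeta_2\Bigr),\nonumber\\
\gamma_0^g&=\beta_0,&\gamma_1^g&=C_A^2\Bigl(\frac{32}3+12\zeta_3\Bigr)-\frac{16}3C_AT-4C_FT .
\end{align}
The solution of Eq.~(\ref{rge}) gives
\begin{equation}\label{sol}
\ln\frac{\tilde\sigma}{\sigma_0}=\ln\bigl[H(Q,Q)\tilde S(Q\tau,Q)\bigr]+4\int_{\mu_J}^Q\frac{d\mu}{\mu}\bigl(\Gamma_{\rm cusp}\ln\tau+\gamma\bigr)+2\ln F(\mu_J,\tau,\mu_J).
\end{equation}
The last term depends on $b$ only through $a(\mu_J)$. The task at two loops is to find its dependence on $\tau$.

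\section{Jet function}

Label the softer parton by 1 and the harder by 2. They lie on opposite sides of the axis, with $|y_1|^2=(1-x)^2u$ and $|y_2|^2=x^2u$. At lowest order,
\begin{equation}\label{split}
d\mathcal J_2=2a\,\frac{e^{\eps\gamma_E}}{\Gamma(1-\eps)}\Bigl(\frac{\mu}{\mu_J}\Bigr)^{2\eps}\sum_{\rm ch}P_{12}(x)\,\frac{dx}{[x(1-x)]^{2\eps}}\,\frac{du}{u^{1+\eps}}\,\theta(u_G-u).
\end{equation}
The two channels of a quark jet and the two of a gluon jet are
\begin{align}
P_{gq}&=C_F\Bigl[\frac2x-2+x-\eps x\Bigr],&P_{qg}&=C_F\Bigl[\frac2{1-x}-1-x-\eps(1-x)\Bigr],\nonumber\\
P_{gg}&=2C_A\Bigl[\frac1x+\frac1{1-x}-2+x(1-x)\Bigr],&P_{q\bar q}&=2T\Bigl[1-\frac{2x(1-x)}{1-\eps}\Bigr].
\end{align}
The virtual corrections are scaleless. The $u$ integral gives $-(1-x)^\eps/\eps$, and the bare integrated jet function $\mathcal J=\sum_m\langle\mathcal J_m\otimes1\rangle$ is
\begin{equation}
\mathcal J=1+a\Bigl(\frac\mu{\mu_J}\Bigr)^{2\eps}\Bigl(\frac{2C_i}{\eps^2}+\frac{\gamma_0}\eps+j_i\Bigr)+\cdots,
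\end{equation}
with
\begin{equation}\label{ji}
j_q=C_F(10+3\ell-7\zeta_2),\qquad j_g=C_A\Bigl(\frac{45}4-7\zeta_2\Bigr)-\frac{23}6T+\beta_0\ell .
\end{equation}
The quark result agrees with Ref.~\cite{ChayKim}. We will not need $\mathcal J$ at two loops, because it does not depend on $\tau$.

\section{Soft and coft functions}

Through two loops, the bare function $F$ can be arranged as
\begin{equation}
\ln F=\ln\mathcal J+\ln\tilde{\mathcal U}_1+X,\qquad X=\bigl\langle\mathcal J_2\otimes(\tilde{\mathcal U}_2-\tilde{\mathcal U}_1)\bigr\rangle .
\end{equation}
The functions $\tilde S$ and $\tilde{\mathcal U}_1$ are given in Eqs.~(B4)--(B7) of Ref.~\cite{BNRS}, based on Refs.~\cite{Belitsky,Kelley}. At $\mu=Q$, with $a_0=a(1-a\beta_0/\eps)$, they read
\begin{align}\label{SU}
\ln\tilde S&=C_i\Bigl[\frac{a_0}{\tau^{2\eps}}\Bigl(\frac4{\eps^2}+2\zeta_2\Bigr)+\frac{a^2}{\tau^{4\eps}}\Bigl(\frac{\beta_0}{\eps^3}+\frac K{\eps^2}+\frac{w_S}\eps\Bigr)\Bigr],\nonumber\\
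2\ln\tilde{\mathcal U}_1&=-C_i\Bigl[\frac{a_0}{(b\tau^2)^{\eps}}\Bigl(\frac4{\eps^2}+6\zeta_2\Bigr)+\frac{a^2}{(b\tau^2)^{2\eps}}\Bigl(\frac{\beta_0}{\eps^3}+\frac{K+4\zeta_2C_A}{\eps^2}+\frac{w_U}\eps\Bigr)\Bigr],
\end{align}
where
\begin{equation}
w_S=C_A\Bigl(\frac{404}{27}-14\zeta_3\Bigr)-\frac{112}{27}T+\zeta_2\beta_0,\qquad
w_U=C_A\Bigl(\frac{422}{27}-6\zeta_3\Bigr)-\frac{148}{27}T+\zeta_2\beta_0 .
\end{equation}
The omitted orders in $\eps$ contribute only a two-loop constant. The adjoint case follows from the fundamental one by non-Abelian exponentiation \cite{NAE}.

The term $X$ describes coft emission from a jet which has already split, and it depends on the algorithm. A dipole $jk$ radiates at the position $w$ with the color factor $-\mathbf T_j\cdot\mathbf T_k$ and the distribution
\begin{equation}
\Omega_{jk}(w)=\frac{|y_j-y_k|^2}{|w-y_j|^2|w-y_k|^2},\qquad\Omega_{j\infty}(w)=\frac1{|w-y_j|^2}.
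\end{equation}
Let $C_1$, $C_2$ be the Casimirs of the two partons, and $C_{12}=C_1+C_2-C_i$. By color conservation, the dipoles $12$, $1\infty$, $2\infty$ have the color factors $C_{12}/2$, $C_1-C_{12}/2$, $C_2-C_{12}/2$. The unsplit jet is the dipole $0\infty$ with color factor $C_i$.

Emission inside the disk is scaleless. Outside it, the energy integral gives
\begin{align}\label{U2}
\tilde{\mathcal U}_2-\tilde{\mathcal U}_1&=4a\,\frac{e^{-\eps\gamma_E}\Gamma(-2\eps)}{\Gamma(1-\eps)}\Bigl(\frac\mu{\mu_J\tau}\Bigr)^{2\eps}W_\eps,\nonumber\\
W_\eps&=\Gamma(1-\eps)\int_{|w|>1}\frac{d^{2-2\eps}w}{\pi^{1-\eps}}\Bigl[-\sum_{j<k}\mathbf T_j\cdot\mathbf T_k\,\Omega_{jk}-C_i\Omega_{0\infty}\Bigr].
\end{align}
At $\eps=0$ we treat the positions as complex numbers, so that $\Omega_{jk}=|(w-y_j)^{-1}-(w-y_k)^{-1}|^2$. Expanding in $1/w$,
\begin{equation}
r_{jk}\equiv\int_{|w|>1}\frac{d^2w}\pi\,\Omega_{jk}=\sum_{n\ge1}\frac{|y_j^n-y_k^n|^2}n=\ln\frac{|1-y_j\bar y_k|^2}{(1-|y_j|^2)(1-|y_k|^2)},
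\end{equation}
and likewise $r_{j\infty}-r_{0\infty}=-\ln(1-|y_j|^2)$. Therefore
\begin{equation}\label{W}
W_0=-C_1\ln[1-(1-x)^2u]-C_2\ln(1-x^2u)+C_{12}\ln[1+x(1-x)u].
\end{equation}

Since $W_\eps$ vanishes at $u=0$, its integral with Eq.~(\ref{split}) diverges only at $x\to0$, where $P_{12}\to2C_i/x$. We need the term of order $\eps$ in this limit alone. The bracket in Eq.~(\ref{U2}) then becomes $C_A\,y_1\cdot w/(|w|^2|w-y_1|^2)$. With $\rho=|y_1|^2/|w|^2$ and the relative azimuth $\phi$,
\begin{equation}
\frac{y_1\cdot w}{|w-y_1|^2}=\frac\rho{1-\rho}+\frac{1+\rho}{1-\rho}\sum_{n\ge1}\rho^{n/2}\cos n\phi .
\end{equation}
Under the weight $|\sin\phi|^{-2\eps}$, odd harmonics average to zero and $\cos2k\phi$ averages to $\eps/k+\mathcal O(\eps^2)$. At fixed $\rho$, the integral over $1<|w|^2<1/\rho$ gives $(\rho^{-\eps}-\rho^\eps)/2\eps=-\ln\rho+\mathcal O(\eps^2)$. Up to $\mathcal O(\eps^2)$,
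\begin{equation}
\int_0^1\frac{du}{u^{1+\eps}}W_\eps\Big|_{x=0}=-C_A\int_0^1\frac{d\rho}\rho\,\frac{\ln\rho}{1-\rho}\bigl[\rho-\eps(1+\rho)\ln(1-\rho)\bigr]=C_A(\zeta_2+3\eps\zeta_3).
\end{equation}

This multiplies $2C_i\int_0^{1/2}dx\,x^{-1-2\eps}=-C_i2^{2\eps}/\eps$. After the soft limit is subtracted, the rest can be integrated at $\eps=0$ using Eq.~(\ref{W}). The result is
\begin{equation}\label{X}
X=a^2\Bigl(\frac{\mu^2}{\mu_J^2\tau}\Bigr)^{2\eps}\Bigl[\frac{4\zeta_2C_iC_A}{\eps^2}-\frac{4Y_i}\eps+\mathcal O(\eps^0)\Bigr],
\end{equation}
with
\begin{equation}\label{Y}
Y_i=-C_iC_A(3\zeta_3+2\zeta_2\ell)+\int_0^{1/2}dx\Bigl[\sum_{\rm ch}P_{12}\,(C_1f_1+C_2f_2+C_{12}f_3)-\frac{2\zeta_2C_iC_A}x\Bigr].
\end{equation}
For the constraint $u<u_*$, the three functions are
\begin{equation}
f_1=\Li_2[(1-x)^2u_*],\qquad f_2=\Li_2(x^2u_*),\qquad f_3=-\Li_2[-x(1-x)u_*].
\end{equation}
We need their integrals with the weights $1/x$, $1/(1-x)$, $1$, $x$ and $x^2$. The last three follow from
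\begin{equation}\label{parts}
(k+1)\int_0^{1/2}dx\,x^kf=f(0)-(1-2^{-k-1})f(\tfrac12)+\int_0^{1/2}dx\,(1-x^{k+1})f' .
\end{equation}

Consider first the cone, $u_*=u_C$. Then $f_1=\zeta_2$, and
\begin{equation}
f_2'=\frac{4\ln(1-x)-2\ln(1-2x)}{x(1-x)},\qquad f_3'=-\frac{\ln(1-x)}{x(1-x)}.
\end{equation}
The integrals of $f_2/x$, $f_2/(1-x)$ and $f_3/[x(1-x)]$ are $\frac54\zeta_3-\zeta_2\ell$, $\zeta_2\ell-\frac34\zeta_3$ and $\frac34\zeta_3$. We find
\begin{align}\label{YC}
Y_q^C&=C_F^2\Bigl(\frac52\zeta_3-3\ell^2+\ell-\frac12\Bigr)-C_FC_A\Bigl(3\zeta_3+\frac34\zeta_2+\frac32\ell^2+\ell-\frac12\Bigr),\nonumber\\
Y_g^C&=-C_A^2\Bigl(\frac{\zeta_3}2+\frac{11}{12}\zeta_2+\frac{11}2\ell^2+\frac\ell4-\frac5{24}\Bigr)+\frac{C_FT}3(2\zeta_2+4\ell^2+\ell-1)\nonumber\\
&\quad-\frac{C_AT}{12}(4\zeta_2-8\ell^2-2\ell+1).
\end{align}
The quark case tests the method. When the product of the one-loop terms of $\mathcal J$ and $\tilde{\mathcal U}_1$ for cones is added back to $X$, we reproduce all the poles of $M_F$ and $M_A$ in Eq.~(B9) of Ref.~\cite{BNRS}.

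For the Georgi algorithm, $f_1=\Li_2(1-x)$, $f_2=\Li_2[x^2/(1-x)]$ and $f_3=-\Li_2(-x)$, so that
\begin{equation}
f_1'=\frac{\ln x}{1-x},\qquad f_2'=\frac{2-x}{x(1-x)}\ln\frac{1-x}{1-x-x^2},\qquad f_3'=\frac{\ln(1+x)}x .
\end{equation}
The roots of $1-x-x^2$ bring in the golden ratio $\varphi=(1+\sqrt5)/2$. Define $\lambda_n=\Li_n(\frac12)$, $\bar\lambda_n=-\Li_n(-\frac12)$, $\chi=\sqrt5\ln\varphi$, and
\begin{align}
I_1&=\Li_2\Bigl(\frac\varphi2\Bigr)+\Li_2\Bigl(-\frac1{2\varphi}\Bigr)-\lambda_2=0.222903,\nonumber\\
I_2&=\int_0^{1/2}\frac{ds\,\Li_2(s)}{\sqrt{s(s+4)}}=0.123918,\qquad
I_3=-\int_0^{1/2}dx\,\frac{\Li_2(-x)}{1-x}=0.178516 .
\end{align}
The values of $I_2$ and $I_3$ follow by integrating the power series term by term. The required integrals are listed in Table~\ref{tab}. The first two for $f_2$ use the substitution $s=x^2/(1-x)$, for which $d\ln s=[2/x+1/(1-x)]dx$.

\begin{table}[t]
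\caption{Integrals over $0<x<1/2$ for the Georgi algorithm.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{llr}
Integrand&Integral&Value\\ \hline
$(f_1-\zeta_2)/x$&$-2\lambda_3-\ell\lambda_2$&$-1.478005$\\
$f_1/(1-x)$&$\zeta_3-\lambda_3$&$0.664844$\\
$f_1$&$\zeta_2-\lambda_2/2-\ell/2-1/2$&$0.507240$\\
$xf_1$&$\zeta_2/2-3\lambda_2/8-5\ell/16-9/32$&$0.106268$\\
$x^2f_1$&$\zeta_2/3-7\lambda_2/24-2\ell/9-83/432$&$0.032329$\\ \hline
$f_2/x$&$(\lambda_3-I_2)/2$&$0.206648$\\
$f_2/(1-x)$&$I_2$&$0.123918$\\
$f_2$&$2I_1+2\chi-\lambda_2/2-5\ell/2-1/2$&$0.073863$\\
$xf_2$&$I_1-3\chi/2-3\lambda_2/8+27\ell/16+15/32$&$0.028965$\\
$x^2f_2$&$2I_1/3+\chi/9-7\lambda_2/24-\ell/36-29/432$&$0.011956$\\ \hline
$f_3/x$&$\bar\lambda_3$&$0.472598$\\
$f_3/(1-x)$&$I_3$&$0.178516$\\
$f_3$&$\bar\lambda_2/2-(3/2)\ln(3/2)+1/2$&$0.116009$\\
$xf_3$&$\bar\lambda_2/8+(3/16)\ln(3/2)-3/32$&$0.038326$\\
$x^2f_3$&$\bar\lambda_2/24-(1/8)\ln(3/2)+5/108$&$0.014297$
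\end{tabular}
\end{ruledtabular}
\end{table}

Inserting them into Eq.~(\ref{Y}), we obtain
\begin{align}\label{Yq}
Y_q&=C_F^2\Bigl[2\zeta_3-\lambda_3-I_2-3I_1+\frac32(\lambda_2-\zeta_2)-\frac{11}2\chi+\frac{15}2\ell+\frac94\Bigr]\nonumber\\
&\quad+C_FC_A\Bigl[2(\bar\lambda_3+I_2+I_3)-3\zeta_3-4\lambda_3-2\ell(\zeta_2+\lambda_2)-3I_1\nonumber\\
&\hspace{2.5cm}+\frac32(\lambda_2-\bar\lambda_2-\zeta_2)-\frac\chi2+\frac92\ln3-3\ell-\frac34\Bigr]\nonumber\\
&=1.0107\,C_F^2-8.6515\,C_FC_A ,
\end{align}
and in the same way
\begin{equation}\label{Yg}
Y_g=-8.1080\,C_A^2-0.1359\,C_AT+1.0702\,C_FT .
\end{equation}
For $C_F=C_A=2T$, the summed splitting functions of quarks and gluons coincide, so $Y_q$ must equal $Y_g$. Equations~(\ref{YC}), (\ref{Yq}) and (\ref{Yg}) satisfy this relation.

\section{Resummed dijet cross section}

We first assemble the two-loop result. Let $a=a(Q)$, $B=\ln b$ and $L_\tau=\ln\tau$. The coefficient of $C_ia^2$ in $\partial\ln\tilde\sigma/\partial L_\tau$ receives three contributions. They come from the coupling renormalization in Eq.~(\ref{SU}), from the two-loop terms there, and from $2X$:
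\begin{align}
&\frac{8\beta_0B}\eps-16\beta_0BL_\tau-4\beta_0B^2-8\zeta_2\beta_0,\nonumber\\
-&\frac{8\beta_0B}\eps+32\beta_0BL_\tau+8\beta_0B^2-8KB+16\zeta_2C_A\Bigl(\frac1\eps-4L_\tau-2B\Bigr)+4(w_U-w_S),\nonumber\\
-&16\zeta_2C_A\Bigl(\frac1\eps-2L_\tau-2B\Bigr)+\frac{16Y_i}{C_i}.
\end{align}
The poles cancel. The sum is $16\beta_0BL_\tau+4\beta_0B^2-8KB-32\zeta_2C_AL_\tau+D_i/C_i$, where
\begin{equation}\label{D}
D_i=C_i\Bigl[\frac83(C_A-2T)+32\zeta_3C_A-8\zeta_2\beta_0\Bigr]+16Y_i .
\end{equation}
Its dependence on $B$ is the one required by Eq.~(\ref{sol}).

The terms without $L_\tau$ follow from Eq.~(\ref{sol}) at $\tau=1$, where $2\ln F=a(\mu_J)(2j_i-6\zeta_2C_i)+\mathcal O(a^2)$ and $a(\mu_J)=a(1-a\beta_0B+\cdots)$. At order $a^2$ they are $\beta_0\gamma_0B^2-2\gamma_1B-\beta_0(2j_i-6\zeta_2C_i)B$, plus a constant.

The Laplace transform is inverted by $\tau^\eta\to(2\delta)^\eta e^{-\gamma_E\eta}/\Gamma(1+\eta)$. Through two loops, this replaces $L_\tau$ by $L=\ln2\delta$ and adds
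\begin{equation}
-\frac{\zeta_2}2\Bigl[\Bigl(\frac{\partial\ln\tilde\sigma}{\partial L_\tau}\Bigr)^2+\frac{\partial^2\ln\tilde\sigma}{\partial L_\tau^2}\Bigr]=-a^2\zeta_2\bigl(32C_i^2B^2+8\beta_0C_iB+{\rm const}\bigr)
\end{equation}
to the logarithm of the cross section. We arrive at
\begin{align}\label{nnlo}
\ln\frac\sigma{\sigma_0}&=a\bigl[-8C_iLB-2\gamma_0B+c_1\bigr]\nonumber\\
&\quad+a^2\Bigl[4\beta_0C_iLB(2L+B)+(\beta_0\gamma_0-32\zeta_2C_i^2)B^2-8C_iKLB-16\zeta_2C_iC_AL^2\nonumber\\
&\hspace{1.6cm}+D_iL-2(\gamma_1+\beta_0j_i+\beta_0\zeta_2C_i)B+c_2\Bigr]+\mathcal O(a^3).
\end{align}
For quark jets, the one-loop hard function $H(Q,Q)=1+aC_F(14\zeta_2-16)$ gives $c_1=C_F(4+6\ell-4\zeta_2)$, and the first line is the result of Ref.~\cite{ChayKim}. We have not computed the constant $c_2$. The single-logarithmic coefficients are
\begin{align}
D_q&=16.17\,C_F^2-145.54\,C_FC_A+12.21\,C_FT,\nonumber\\
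D_g&=-136.85\,C_A^2+10.04\,C_AT+17.12\,C_FT .
\end{align}
For five flavors, $D_q\simeq-513$ and $D_g\simeq-1099$. The cone values from Eq.~(\ref{YC}) are $-306$ and $-588$.

We now turn to all orders. At NLL accuracy the $\mathcal J_m$ are needed at $\mu_J$ only at tree level, where $\mathcal J_1=1$ and the others vanish. The Georgi and cone cross sections are then equal. Evolving $\tilde S$ and $\tilde{\mathcal U}_1$ in Eq.~(\ref{sol}) and inverting the transform, we get
\begin{align}\label{nll}
\frac{\sigma_{\rm NLL}}{\sigma_0}=\frac{e^{-\gamma_E\eta}}{\Gamma(1+\eta)}\,\mathcal N_i(t)^2\exp\Bigl[&\,4\int_{\mu_J}^Q\frac{d\mu}\mu(\Gamma_{\rm cusp}L+\gamma)+4\int_{\mu_S}^Q\frac{d\mu}\mu\Gamma_{\rm cusp}\ln\frac\mu{\mu_S}\nonumber\\
&-4\int_{\mu_t}^{\mu_J}\frac{d\mu}\mu\Gamma_{\rm cusp}\ln\frac\mu{\mu_t}\Bigr],
\end{align}
with
\begin{equation}
\eta=4\int_{\mu_t}^{\mu_S}\frac{d\mu}\mu\Gamma_{\rm cusp},\qquad t=\frac2{\beta_0}\ln\frac{a(\mu_t)}{a(\mu_J)}=-4aL+\cdots .
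\end{equation}
A boost turns the cone into a hemisphere \cite{BNRS}. Thus $\mathcal N_i=1-\zeta_2C_iC_At^2/2+\cdots$ is the hemisphere non-global factor \cite{DS,SZ} in the representation $i$. The expansion of Eq.~(\ref{nll}) reproduces the second line of Eq.~(\ref{nnlo}).

At NNLL accuracy, we subtract the two versions of $F$. Their coft functions, and hence their evolution kernels, are the same, so
\begin{equation}\label{diff}
F^C-F^G=\sum_{m\ge2}\bigl\langle(\mathcal J_m^C-\mathcal J_m^G)\otimes\tilde{\mathcal U}_m\bigr\rangle .
\end{equation}
At $\mu=\mu_J$ the jet functions contain no large logarithms, and their difference begins at order $a$ with $m=2$. It is supported on $u_G<u<u_C$. This region excludes $u=0$ and has width of order $x$ as $x\to0$, so the term is finite and independent of the subtraction scheme.

Because this term is already of order $a$, the ratio $R_{12}=\tilde{\mathcal U}_2/\tilde{\mathcal U}_1$ is needed only with one-loop evolution. The Sudakov factor comes from $|w|\to\infty$ and cancels, so $R_{12}$ depends on the scales only through $t$. In inverting the transform, each derivative of $t$ with respect to $L_\tau$ costs a further power of $a$. Dividing Eq.~(\ref{diff}) by $F^C$ and counting both jets, we find
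\begin{equation}\label{ratio}
\frac{\sigma^G}{\sigma^C}=1-4a(\mu_J)\,\Delta_i(t),\qquad
\Delta_i(t)=\sum_{\rm ch}\int_0^{1/2}dx\,P_{12}(x)\int_{u_G}^{u_C}\frac{du}u\,R_{12}(x,u;t).
\end{equation}
This holds for any $N_c$, up to terms beyond NNLL accuracy. The two-loop non-global kernel has dropped out.

At large $N_c$, $R_{12}$ is built from the solution of the Banfi-Marchesini-Smye equation \cite{BMS},
\begin{equation}\label{bms}
\frac{\partial\mathcal G_{jk}}{\partial t}=\frac{N_c}2\int\frac{d^2w}\pi\,\Omega_{jk}\bigl[\theta(1-|w|)\,\mathcal G_{jw}\mathcal G_{wk}-\mathcal G_{jk}\bigr],\qquad\mathcal G_{jk}(0)=1 .
\end{equation}
It equals $\mathcal G_{qg}\mathcal G_{g\infty}/\mathcal G_{0\infty}$ for $q\to qg$, $\mathcal G_{1\infty}\mathcal G_{12}\mathcal G_{2\infty}/\mathcal G_{0\infty}^2$ for $g\to gg$, and $\mathcal G_{1\infty}\mathcal G_{2\infty}/\mathcal G_{0\infty}^2$ for $g\to q\bar q$. The divergence at large $|w|$ cancels in each ratio.

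Equation~(\ref{ratio}) can be made explicit through three loops with full color. Iterating Eq.~(\ref{bms}) gives
\begin{equation}
\ln\mathcal G_{jk}=-\frac{N_c}2\Bigl[t\,r_{jk}+\frac{N_ct^2}4q_{jk}+\cdots\Bigr],\qquad q_{jk}=\int_{|w|<1}\frac{d^2w}\pi\,\Omega_{jk}\,(r_{jw}+r_{wk}-r_{jk}).
\end{equation}
The correlated emission of two soft gluons is a sum over dipoles with color factors $-C_A\mathbf T_j\cdot\mathbf T_k$ \cite{CG}, and for three Wilson lines these factors are numbers. To this order, full color is therefore restored by replacing the overall $N_c/2$ with $-\mathbf T_j\cdot\mathbf T_k$, and the remaining $N_c$ with $C_A$.

The functions $q_{jk}$ were computed in Ref.~\cite{SZ} using the M\"obius symmetry of the disk. Moving $y_j$ to the origin and doing the azimuthal integral with the Poisson formula gives, with $s=|w|^2$ and $\xi=1-e^{-r_{12}}$,
\begin{align}
q_{12}&=2\int_\xi^1\frac{\xi\,ds}{s(s-\xi)}\ln\frac{1-\xi}{1-s}=2\bigl[\zeta_2-\Li_2(e^{-r_{12}})\bigr],\nonumber\\
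q_{j\infty}&=2\int_0^1\frac{ds}{s(1-|y_j|^2s)}\ln\frac{1-|y_j|^2s}{1-s}=2\zeta_2 .
\end{align}
The color factors of the dipoles $1\infty$ and $2\infty$ add up to $C_i$, so $q_{j\infty}$ cancels in $R_{12}$. Writing $\Delta_i=k_0-k_1t+k_2t^2+\cdots$, we have
\begin{align}
k_0&=-\sum_{\rm ch}\int_0^{1/2}dx\,P_{12}\ln(1-x),\qquad k_1=Y_i^C-Y_i,\nonumber\\
k_2&=\sum_{\rm ch}\int_0^{1/2}dx\,P_{12}\int_{u_G}^{u_C}\frac{du}u\Bigl\{\frac{W_0^2}2-\frac{C_AC_{12}}4\bigl[\zeta_2-\Li_2(e^{-r_{12}})\bigr]\Bigr\}.
\end{align}

For quark jets, $k_0=C_F(\zeta_2-\frac32+\frac32\ell)=1.185\,C_F$ and $k_1=0.746\,C_F^2+2.898\,C_FC_A$, so that $k_1/k_0\simeq8.2$ in QCD. The ratio is large because the configurations accepted only by the cone have a parton near the boundary, which readily radiates out of the jet. The term $k_1t$ is as large as the whole NLO difference already at $t\simeq0.12$. For such vetoes the two algorithms have to be compared using Eq.~(\ref{ratio}), and not at fixed order.

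\section{Conclusion}

The Georgi algorithm treats soft radiation as a rigid cone at every multiplicity. This leads to the all-order factorization in Eq.~(\ref{fac}), and to all the two-loop logarithms for quark and gluon jets in Eq.~(\ref{nnlo}). Compared with Ref.~\cite{ChayKim}, the NLL formula gains the coft scale, the non-global factor and the multiple-emission factor. The equivalence to cone jets found there holds to all orders at NLL accuracy. At NNLL accuracy it fails by a function of the veto, given in Eq.~(\ref{ratio}). This is consistent with Ref.~\cite{Thaler}, where the equivalence is to stable cones ordered by a jet function.

The mode analysis and the two-loop functions $\tilde S$ and $\tilde{\mathcal U}_1$ are taken from Refs.~\cite{BNRS,BNRS2}. Our statements about the measurement are exact, while the factorization of amplitudes has the usual status of a SCET derivation. One-loop matching was combined with leading non-global evolution for other observables in Ref.~\cite{BBS}. In our ratio, this combination is the complete NNLL answer. The absolute rate at that accuracy needs only the fixed-cone kernel \cite{CH,BDM,BRX}, and not the clustering kernel that sequential recombination calls for \cite{BHS}.

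Several things are left open. We have not solved the evolution equations numerically, and the constant $c_2$ requires the three-parton jet function. A veto on each additional jet, in place of the total energy, would cluster the radiation outside the dijet and needs a separate analysis. Since $F$ refers to a single narrow jet, we expect the quark and gluon results to be useful for maximized jet functions at hadron colliders as well.

\end{document}
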